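# The exact threshold for the stochastic heat equation with multiplicative Lévy noise in dimension d ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Chong and Lacoin found the optimal condition for non-degeneracy of the stochastic heat equation with multiplicative Lévy white noise in dimensions 1 and 2. They left a gap in dimensions $d\ge3$. We close it by computing the critical coupling for every Lévy measure, in terms of the norm of a Hankel operator. For borderline noises the critical coupling is positive and finite. The same threshold governs the nonlinear equation with symmetric noise. The starting point is the method of Falconer and Lévy Véhel: freeze a Poisson point set and average over random signs.

## 1. Introduction

### 1.1 The problem

Throughout, $d\ge3$, $\theta=2/d$, $p=1+\theta$ and $\rho(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Let $\lambda$ be a measure on $(0,\infty)$ with $\lambda([1,\infty))<\infty$ and
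$$\int_{(0,1)}z^p\,\lambda(dz)<\infty,\qquad \int_{[1,\infty)}(\log z)^{d/2}\,\lambda(dz)<\infty. \tag{1}$$
Let $\omega$ be a Poisson process on $(0,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $\nu=dt\,dx\,\lambda(dz)$. Its points are *atoms*, and $z$ is the *size* of an atom. We write $\omega_A$ for the atoms with size in $A$.

A *chain* is a finite set $\gamma=\{(t_i,x_i,z_i)\}_{i=1}^j$ with $0<t_1<\dots<t_j$. With $(t_0,x_0)=(0,0)$, put
$$w(\gamma)=\prod_{i=1}^j z_i\,\rho(t_i-t_{i-1},x_i-x_{i-1}),\qquad w_{t,x}(\gamma)=w(\gamma)\frac{\rho(t-t_j,x-x_j)}{\rho(t,x)}.$$
We also allow a free endpoint $x=*$, with $w_{t,*}=w$ and $\rho(t,*)=1$. Sums and integrals over chains are restricted to $t_j<t$ and include the empty chain, which has weight 1. On chains of length $j$, $d\nu$ means $\nu^{\otimes j}$.

For $0<a\le1$ let $\chi_a=\int_{[a,1)}z\,\lambda(dz)$ and
$$Z^a_\beta(t,x)=\rho(t,x)\,e^{-\beta\chi_at}\sum_{\gamma\subset\omega_{[a,\infty)}}\beta^{|\gamma|}w_{t,x}(\gamma).$$
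For $x\in\mathbb R^d$ this solves $\partial_tu=\frac12\Delta u+\beta u\xi^a$ with $u(0)=\delta_0$, where $\xi^a=\sum_{z\ge a}z\delta_{(t,x)}-\chi_a$. It is also the partition function of the continuum directed polymer in the noise $\xi^a$.

We use the following result of Berger and Lacoin [3]; see also [2, §1.3].

> **(BL)** Under the second condition in (1), for all $\beta,t>0$ and $x\in\mathbb R^d\cup\{*\}$, the variables $Z^a_\beta(t,x)$ are a.s. finite. They converge a.s. as $a\downarrow0$ to a finite limit $Z_\beta(t,x)$.

The problem is to decide when $Z_\beta$ is nonzero.

### 1.2 Previous results

Berger and Lacoin [3] showed that both conditions in (1) are needed. Without the second, $Z^a_\beta=\infty$. With the second but not the first, $Z_\beta=0$. They proved $Z_\beta>0$ when $\int_{(0,1)}z^q\lambda(dz)<\infty$ for some $q<p$.

The best results I know of are those of Berger, Chong and Lacoin [2, §2.1]. They proved $Z_\beta>0$ for all $\beta$ when
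$$\int_{(0,1)}z^p\,|\log z|\,\lambda(dz)<\infty. \tag{2}$$
This condition is optimal for $d=2$. For $d\ge3$ they gave a degeneracy criterion that comes close to (2) without matching it. The recent general theory of Gomez [9] concerns the subcritical regime.

For the equation with a Lipschitz nonlinearity on $\mathbb R^d$, Chong [5] proved existence under power moment assumptions. The small jumps need a moment of some order $q<p$, and the large jumps a moment of order greater than $q/(1+p-q)$. He did not obtain uniqueness; see also [10].

### 1.3 New results

Write $\Gamma[f]$ for the operator on $L^2(0,\infty)$ with kernel $f(y+y')$. Define
$$\mu(r)=\int_{(0,r]}z^p\lambda(dz),\qquad \Lambda=\lim_{R\to\infty}\big\|\Gamma[\,y\mapsto\mu(e^{-R-y})\,]\big\|\in[0,\infty].$$
The limit exists by monotonicity. Set
$$\boxed{\ \beta_c=\Big(\frac{\pi d\,p^{d/2}}{\Lambda}\Big)^{1/p}.\ }$$

**Theorem 1.** Assume (1). Let $t>0$ and $x\in\mathbb R^d\cup\{*\}$.

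(a) If $0<\beta<\beta_c$, then a.s. $Z_\beta(t,x)>0$. Moreover $E[Z_\beta(t,x)\mid\omega_{[a,\infty)}]=Z^a_\beta(t,x)$ for each $a\in(0,1]$.

(b) If $\beta>\beta_c$, then a.s. $Z_\beta(t,x)=0$.

**Corollary 2.** Let $L=\limsup_{r\downarrow0}\mu(r)\log(1/r)$. Then $2L/\pi\le\Lambda\le\pi L$. Hence:

- $Z_\beta$ is non-degenerate for every $\beta>0$ if and only if $L=0$.
- $Z_\beta$ is non-degenerate for some $\beta>0$ if and only if $L<\infty$.

If the limsup is a limit, then $\beta_c^{\,p}=d\,p^{d/2}/L$.

For example, the density $z^{-1-p}(\log z)^{-2}$ near 0 gives a phase transition at
$$\beta_c=\big(d(1+2/d)^{d/2}\big)^{d/(d+2)}.$$
Dividing this density by $\log\log(1/z)$ gives $\beta_c=\infty$, although (2) fails. So (2) is not necessary when $d\ge3$.

Next give the atoms independent fair signs $\varepsilon=\pm1$, and consider
$$\partial_tu=\tfrac12\Delta u+\sigma(u)\xi,\qquad \xi=\sum\varepsilon z\,\delta_{(t,x)},$$
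with bounded measurable initial data $u_0$. Let $D_l$ be deterministic sets of finite $\nu$-measure increasing to the whole space. Define recursively
$$u_l(t,x)=(\rho(t,\cdot)*u_0)(x)+\sum_{(t',x',z)\in\omega\cap D_l,\ t'<t}\varepsilon z\,\rho(t-t',x-x')\,\sigma(u_l(t',x')). \tag{3}$$
Put
$$\mathcal Kf(t,x)=\sum_{(t',x',z)\in\omega,\ t'<t}z^2\rho(t-t',x-x')^2f(t',x'),\qquad V=\sum_{j\ge0}\mathcal K^j1 .$$
A *mild solution* is a predictable field $u$ with two properties at each $(t,x)$. First, $\mathcal K(\sigma(u)^2)<\infty$ a.s. Second, the right side of (3), with $u$ in place of $u_l$, converges in probability to $u(t,x)$. No compensation is needed because the noise is symmetric. Write $E_\omega$ for expectation over the signs alone.

**Theorem 3.** Assume (1).

(a) Suppose $\operatorname{Lip}(\sigma)<\beta_c$. There is a mild solution $u$ such that $E_\omega|u_l(t,x)-u(t,x)|^2\to0$ a.s. for each $(t,x)$. Rescale the sizes and $\sigma$ so that $\operatorname{Lip}(\sigma)<1<\beta_c$. Then $u$ is, up to modification, the only mild solution satisfying $E_\omega u^2\le CV$ for some constant $C$.

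(b) If $\sigma(u)=\beta u$ with $\beta>\beta_c$, and $u_0=1$, then $E_\omega|u_l(t,x)|\to\infty$ a.s. for each $t>0$ and $x$.

I make no claim at $\beta=\beta_c$, or about uniqueness outside the stated class.

### 1.4 Method

Falconer and Lévy Véhel [8] solve a nonlinear jump equation by freezing the point set and averaging over signs. Their Proposition 2.1 bounds the conditional second moment by a product over the points, that is, by a sum of squared weights over chains. This sum only has to be finite almost surely. Here its analogue is $V$. For positive noise we instead freeze the atoms along a size-biased path, as in [4], and average over the others. Both procedures lead to the same integral, estimated in Proposition 6. (Signed series for the linear equation with stable noise appear in [1].)

The exact constant comes from a volume identity for clusters of atoms, Lemma 5. The clusters merge by the rule of Derrida and Retaux [6]. The identity was suggested by the resemblance between their equation and Simon's equation in inverse spectral theory [11], but its proof is elementary.

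## 2. Preliminaries

### 2.1 Hankel operators

*Proof of Corollary 2, given Theorem 1.* The kernel $1/(R+y+y')$ has norm $\pi$ for every $R\ge0$, by Hilbert's inequality, scaling and monotone convergence. So $\Lambda\le\pi L$, with equality if the limsup is a limit.

The kernel $1_{\{y+y'\le\ell\}}$ has the eigenfunction $\cos(\pi y/2\ell)$ on $[0,\ell]$, with eigenvalue $2\ell/\pi$. Also $\mu(e^{-R-y-y'})\ge\mu(e^{-R-\ell})1_{\{y+y'\le\ell\}}$. Letting $\ell\to\infty$ gives $\Lambda\ge2L/\pi$. ∎

Replacing each size $z$ by $\beta z$ multiplies $\Lambda$ by $\beta^p$. For small $a$ it turns $Z^a_\beta$ into $Z^{\beta a}_1$, up to a deterministic factor independent of $a$. **We therefore take $\beta=1$** and drop it from the notation.

Fix $T>0$ and set
$$n(z)=\log(2\pi T)-\theta\log z.$$
Let $m$ be the image under $n$ of the finite measure $(2\pi)^{-1}p^{-d/2}z^p1_{\{z<1\}}\lambda(dz)$. Let $m_r$ be the part of $m$ coming from $z<r$, and write $\bar m(y)=m([y,\infty))$, and likewise for other measures. For a time interval $\Delta=Te^{-k}$ and $z<1$,
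$$\big(z(2\pi\Delta)^{-d/2}\big)^\theta=e^{k-n},\qquad z\,\lambda(dz)\,d\Delta=p^{d/2}e^{n-k}\,m(dn)\,dk. \tag{4}$$
A dilation by $\theta$ gives
$$\zeta_*:=\lim_{R\to\infty}\|\Gamma[\bar m(R+\cdot)]\|=\frac{\theta\Lambda}{2\pi p^{d/2}}=\beta_c^{-p}.$$

**Lemma 4.** (a) If $\beta_c>1$, then $\limsup_{r\downarrow0}\|\Gamma[\bar m_r]\|<1$. Moreover $m_r(\mathbb R)$ and $\|\bar m_r\|_{L^2(0,\infty)}$ tend to 0 as $r\downarrow0$.

(b) If $\beta_c<1$, there are $\zeta>1$ and arbitrarily large $X$ such that the kernel $m([y+y',X^2])$ has norm at least $\zeta$ on $L^2(X,\infty)$.

*Proof.* (a) We have $\bar m_r(y)\le\bar m(R+y)+m_r([y,y+R))$. The last term has $L^1$ norm at most $R\,m_r(\mathbb R)$, which tends to 0, and $\|\Gamma[f]\|\le\|f\|_1$. This proves the first claim. Since $L<\infty$, we have $\bar m(y)\le C/(1+y)$, so dominated convergence gives the rest.

(b) If $L=\infty$, a dyadic summation shows that $\limsup_{X\to\infty} X\,m([4X,8X])=\infty$. For $X\ge8$ the kernel is at least $m([4X,8X])$ on $[X,2X]^2$, which proves the claim.

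If $L<\infty$, then $\bar m(y)\le C/y$. Choose $1<\zeta<\zeta'<\zeta_*$. The kernel $\bar m(y+y')$ has norm at least $\zeta_*$ on every $L^2(R,\infty)$. Cut $(R,\infty)$ at the points $e^{(i+U)\ell}$, $i\in\mathbb Z$, where $U$ is uniform on $[0,1]$. Two points $y,y'$ are separated with probability at most $|\log(y/y')|/\ell$. So the kernel differs from the average of its block-diagonal parts by at most
$$\frac{C|\log(y/y')|}{\ell\,(y+y')}.$$
This has norm $O(1/\ell)$, by Schur's test with $y^{-1/2}$.

Fix $\ell$ large. For every $R$ there is then an $X\ge R$ such that the norm on $L^2(X,e^\ell X)$ is at least $\zeta'$. Removing the mass of $m$ beyond $X^2$ changes this norm by at most $e^\ell X\cdot C/X^2$, which tends to 0. ∎

### 2.2 Size-biasing

For $0<a<r\le1$ put
$$Y^{a,r}(t,x)=e^{-(\chi_a-\chi_r)t}\sum_{\gamma\subset\omega_{[a,r)}}w_{t,x}(\gamma).$$
This is a mean-one martingale as $a$ decreases.

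Let $B$ be a Brownian bridge from $(0,0)$ to $(t,x)$, or a Brownian motion if $x=*$. Let $\{(t_i,z_i)\}$ be a Poisson process on $(0,t)\times[a,r)$ with intensity $dt\,z\lambda(dz)$. Take these independent of each other and of $\omega$. The *spine* is $\hat\omega=\{(t_i,B_{t_i},z_i)\}$. Its law is $e^{-(\chi_a-\chi_r)t}w_{t,x}\,d\nu$ on chains with sizes in $[a,r)$.

Mecke's formula and the Chapman–Kolmogorov equation give, for $F,f\ge0$ and $Y=Y^{a,r}(t,x)$,
$$E[YF(\omega)]=EF(\omega\cup\hat\omega),\qquad E\sum_{\gamma\subset\hat\omega}f(\gamma)=\int f\,w_{t,x}\,d\nu, \tag{5}$$
$$E[Y(\omega\cup\hat\omega)\mid\hat\omega]=W:=\sum_{\gamma\subset\hat\omega}w_{t,x}(\gamma). \tag{6}$$
The integral in (5) is over chains with sizes in $[a,r)$.

## 3. A volume identity

A *cluster* with $j$ sites is a pair $(n,k)\in\mathbb R^j\times\mathbb R^{j-1}$. The *link* $k_i$ lies between sites $i$ and $i+1$. As in (4), a large $n_i$ represents a small atom and a large $k_i$ a short time interval. We ignore the null set where two links are equal.

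Let $k(a,b)$ be the smallest link between sites $a$ and $b$. For a nonempty set of sites $I=\{i_1<\dots<i_q\}$, put
$$N(I)=\sum_{l=1}^q n_{i_l}-\sum_{l=2}^qk(i_{l-1},i_l),\qquad N=N(\{1,\dots,j\}).$$

Cut the cluster at its smallest link. Cut each part in the same way, and continue down to single sites. The proper intervals of sites obtained are the *pieces*. The *margin* of a piece $P$ is the link whose cut created $P$, minus $N(P)$. If the first cut produces $P$ and $P'$, then
$$N=N(P)-\operatorname{margin}(P'). \tag{7}$$
A cluster is *irreducible* if all its margins are nonnegative.

**Lemma 5.** Fix $n\in\mathbb R^j$ and set $y_0=y_j=0$. Up to null sets, there is a volume-preserving bijection between
$$\mathcal R(n)=\{k:(n,k)\text{ is irreducible and }N\ge0\}$$
and
$$\mathcal P(n)=\{y\in[0,\infty)^{j-1}:\ y_{i-1}+y_i\le n_i\text{ for }1\le i\le j\}.$$
Under it, each piece $\{a+1,\dots,b\}$ has margin at least $|y_a-y_b|$.

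*Proof.* Define the *height* of $k$ as $\max_i k_i$, or as $n_1$ if $j=1$. Define the height of $y$ as $\max_i(n_i+|y_i-y_{i-1}|)$. By induction on $j$ we construct a piecewise affine bijection that also preserves height. For $j=1$, both sets are a single point if $n_1\ge0$ and are empty otherwise.

Let $j\ge2$. For $1\le i<j$ and $K\ge\max(n_i,n_{i+1})$, form $n'$ by replacing the pair $n_i,n_{i+1}$ with the single entry $n_i+n_{i+1}-K$.

Given $k$, let $k_i=K$ be its largest link, and delete it to get $k'$. The pieces of $(n,k)$ are $\{i\}$, $\{i+1\}$ and those of $(n',k')$. The latter keep their margins, and $N$ is unchanged. Thus $\mathcal R(n)$ corresponds, preserving volume, to the triples $(i,K,k')$ where $K\ge\max(n_i,n_{i+1})$ and $k'\in\mathcal R(n')$ has height at most $K$.

We describe $\mathcal P(n)$ in the same way. The height of $y\in[0,\infty)^{j-1}$ equals $\max_{1\le i<j}K_i(y)$, where
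$$K_i(y)=\max(n_i+y_i-y_{i-1},\ n_{i+1}+y_i-y_{i+1}).$$
The maximizing $i$ is unique for almost every $y$. For this $i$, put $K=K_i(y)$, $A=K-n_i$ and $B=K-n_{i+1}$, and delete $y_i$ to get $y'$. Then
$$y_i=\min(y_{i-1}+A,\ y_{i+1}+B).$$
For fixed $y'$, the map $K\mapsto y_i$ is a translation, so volume is preserved.

Consider the constraints "$y\in\mathcal P(n)$ and $y$ has height at most $K$". Those involving $y_i$ are
$$y_i\ge0,\quad y_{i-1}+y_i\le K-A,\quad y_i+y_{i+1}\le K-B,\quad |y_i-y_{i-1}|\le A,\quad|y_i-y_{i+1}|\le B. \tag{8}$$
We claim they are equivalent to
$$A,B\ge0,\qquad y_{i-1}+y_{i+1}\le K-A-B,\qquad|y_{i+1}-y_{i-1}|\le A+B. \tag{9}$$
By symmetry assume $y_i=y_{i-1}+A\le y_{i+1}+B$. The fourth condition in (8) says $A\ge0$, and it implies the first. The third is the middle condition in (9), and it implies the second. The fifth forces $B\ge0$ and says exactly that $y_{i+1}-y_{i-1}\le A+B$. The remaining inequality in (9) holds because $y_{i-1}-y_{i+1}\le B-A$. This proves the claim.

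The merged entry of $n'$ is $K-A-B$. So (9), together with the constraints not involving $y_i$, says that $K\ge\max(n_i,n_{i+1})$ and that $y'\in\mathcal P(n')$ has height at most $K$. Now match $k'$ with $y'$ by induction.

The pieces $\{i\}$ and $\{i+1\}$ have margins $A$ and $B$, so (8) gives their margin bounds. The other margin bounds are inherited. ∎

Integrate over $n$ with respect to a product of copies of a finite measure $m'$. For $j\ge2$ this gives
$$\int 1_{\{\text{irreducible},\ N\ge0\}}\,m'^{\otimes j}(dn)\,dk=\big\langle\bar m',\Gamma[\bar m']^{j-2}\bar m'\big\rangle. \tag{10}$$

## 4. Below the threshold

Let $w^*_{t,x}(\gamma)=\max_{\gamma'\subset\gamma}w_{t,x}(\gamma')$.

**Proposition 6.** Suppose $\beta_c>1$ and fix $T$. There is $s\in(1,p)$ such that
$$\mathcal I_r(t,x):=\int_{\{\text{all sizes}<r\}}w_{t,x}^2\,(w^*_{t,x})^{s-2}\,d\nu\ \longrightarrow\ 1\qquad(r\downarrow0),$$
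uniformly in $t\le T$ and $x\in\mathbb R^d\cup\{*\}$.

*Proof.* Fix $b>1$ with $b\limsup_{r\downarrow0}\|\Gamma[\bar m_r]\|<1$. For $0<\kappa\le\frac12$, put $\eta=\kappa^2$ and $s=p-\theta\eta$. Choose $\kappa$ so small that
$$b_0:=2^\kappa(p/s)^{d/2}<b_1:=(1-\kappa)b.$$
Since $d\ge3$, we have $\theta\kappa\le2-s$.

**Step 1: integrating out space.** Let $v$ be $w_{t,x}$ with every Gaussian exponential replaced by 1, and let $v^*$ be its maximum over subchains. Deleting an atom does not increase $\sum|\Delta x|^2/\Delta t$, by Cauchy–Schwarz. Hence $w_{t,x}/w^*_{t,x}\le v/v^*$, and the integrand is at most $w_{t,x}^s(v/v^*)^{\theta\kappa}$.

Using $\rho(\Delta,\cdot)^s=s^{-d/2}(2\pi\Delta)^{-(s-1)d/2}\rho(\Delta/s,\cdot)$ to integrate over the positions, we get
$$\mathcal I_r\le\sum_{j\ge0}s^{-jd/2}\int v^{s-1}(v/v^*)^{\theta\kappa}\prod_{i=1}^j z_i\lambda(dz_i)\,dt_i. \tag{11}$$

First let $x=*$. Write $t_{i+1}-t_i=Te^{-k_i}$ for $0\le i<j$, so that $k_i\ge0$, and put $n_i=n(z_i)$. Regard $k_0$ as a link to an extra site 0. For $I\subset[j]=\{1,\dots,j\}$ define
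$$S(\emptyset)=0,\qquad S(I)=k(0,\min I)-N(I),\qquad S=S([j]),\qquad S^*=\max_IS(I).$$
Then $v^\theta=e^S$. A sum of $q$ time intervals is at most $2^q$ times the longest one, so $(v^*)^\theta\ge2^{-j}e^{S^*}$. By (4), the $j$th term of (11) is at most $b_0^jJ_j$, where $J_0=1$ and
$$J_j=\int_{k\in[0,\infty)^j}e^{-\eta S-\kappa(S^*-S)}\,m_r^{\otimes j}(dn)\,dk .$$

Now let $x\in\mathbb R^d$. Cut the chain at the longest of its $j+1$ time intervals, whose length $\Delta$ is at least $t/(j+1)$. This leaves two free-ended chains: $\gamma_1$ runs forward from time 0 and $\gamma_2$ runs backward from time $t$. We have
$$v=v(\gamma_1)v(\gamma_2)(t/\Delta)^{d/2},\qquad v^*\ge v^*(\gamma_1)v^*(\gamma_2).$$
So the integrand in (11) is at most $(j+1)^2$ times the product of the two free-ended integrands. In both cases,
$$1\le \mathcal I_r\le\Big(\sum_{j\ge0}(j+1)^2b_0^jJ_j\Big)^2 .$$
It remains to show that $\sum_{j\ge1}b_1^jJ_j\to0$.

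**Step 2: reduction to stable configurations.** Call $(n,k)$ *stable* if $S=S^*$. Put $F(n,k)=1_{\{\text{stable}\}}e^{-\eta S}$.

Adding a site $i$ to $I$ changes $S(I)$ by $\max_{a\in I\cup\{0\}}k(a,i)-n_i$. This is increasing in $I$, so $S(\cdot)$ is supermodular. Hence so is $f(I)=\max_{I'\supset I}S(I')$.

Following Edmonds' greedy construction [7], put $\delta_i=f([i-1])-f([i])\ge0$. Then $\sum_i\delta_i=S^*-S$, and supermodularity gives
$$S(I)\le f(I)=S^*+\sum_{i\in I}\big(f(I\cap[i])-f(I\cap[i-1])\big)\le S^*-\sum_{i\in I}\delta_i .$$
Therefore $(n-e,k)$ is stable whenever $e_i\ge\delta_i$ for all $i$, and its value of $S$ is $S^*+\sum_i(e_i-\delta_i)$.

Take the $e_i$ to be independent exponential variables of rate $\kappa-\eta$. By lack of memory,
$$EF(n-e,k)\ge(1-\kappa)^je^{-\eta S^*-(\kappa-\eta)(S^*-S)}=(1-\kappa)^je^{-\eta S-\kappa(S^*-S)} .$$
Let $m'$ be $b$ times the image of $m_r\otimes\operatorname{Exp}(\kappa-\eta)$ under $(n,e)\mapsto n-e$. Then $\bar m'\le b\,\bar m_r$ and
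$$b_1^jJ_j\le\int_{k\in[0,\infty)^j} F(n,k)\,m'^{\otimes j}(dn)\,dk. \tag{12}$$

**Step 3: summing over clusters.** Weight clusters by $m'^{\otimes j}(dn)\,dk$. Let $M$ be the total weight of all one-site clusters and all larger irreducible clusters with $N\ge0$. By (10) and Lemma 4(a),
$$M\le b\,m_r(\mathbb R)+\frac{b^2\|\bar m_r\|_2^2}{1-b\|\Gamma[\bar m_r]\|}\longrightarrow0 .$$

Let $\varphi(N)=\min(1,e^{\eta N})$. Let $\Phi_j$ be the integral of $\varphi(N)$ over irreducible clusters with nonnegative links and at most $j$ sites.

Suppose such a cluster has at least two sites and $N<0$. Its first cut produces two irreducible clusters, with values $N_1$ and $N_2$. The cut link satisfies
$$k\ge\max(0,N_1,N_2,N_1+N_2)=N_1^++N_2^+.$$
The integral of $e^{\eta(N_1+N_2-k)}$ over this range is $\varphi(N_1)\varphi(N_2)/\eta$. Thus $\Phi_1\le M$ and $\Phi_{j+1}\le M+\Phi_j^2/\eta$. Once $M\le\eta/4$, induction gives $\Phi_j\le2M$ for all $j$.

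Now cut a stable configuration at the successive record minima $h_1>\dots>h_q$ of $k_0,k_1,\dots,k_{j-1}$, where $h_1=k_0$. This gives clusters $C_1,\dots,C_q$, with $C_l$ preceded by the link $h_l$, and
$$S=\sum_l\big(h_l-N(C_l)\big).$$
Deleting $C_l$ lowers $S$ by $h_l-N(C_l)$, so stability gives $h_l\ge N(C_l)$.

A piece of $C_l$ has on one side the link that created it. On the other side it has a smaller link or the right end of the configuration. Its internal links are larger than both. Deleting the piece therefore lowers $S$ by exactly its margin. So stability also makes each $C_l$ irreducible.

Finally, $\int_{N^+}^\infty e^{-\eta(h-N)}dh=\varphi(N)/\eta$. Dropping the ordering constraints in (12) gives
$$\sum_{j\ge1}b_1^jJ_j\le\sum_{q\ge1}(2M/\eta)^q\longrightarrow0.\qquad∎$$

## 5. Above the threshold

**Proposition 7.** Suppose $\beta_c<1$. Fix $t>0$ and $\tau\in(0,\frac12]$. Along a sequence $X\to\infty$ there are numbers $Q\to\infty$ and $a_X>0$, and sets $\mathcal C$ of chains with times below $t$ and sizes in $[a_X,1)$, with the following properties. Here $h=\tau\log Q$.

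1. On $\mathcal C$ we have $e^{5h/4}\le w\le e^{(h+1)d/2}$. Also $\int_{\mathcal C}w\,d\nu\asymp Qe^{-h}$.
2. The spine with $x=*$, $r=1$ and any $a\le a_X$ contains a chain of $\mathcal C$ with probability tending to 1.
3. If $\tau=1/(d+2)$, then $\omega$ contains a chain of $\mathcal C$ with probability tending to 1.

*Proof.* Use the coordinates of §2.1 with $T=1$. Take $\zeta$ and $X$ from Lemma 4(b), and set
$$j=\lceil3\log X/\log\zeta\rceil,\qquad g=(\log X)^3 .$$
Let $\mathcal Q$ be the set of $j$-site clusters with all $n_i\le X^2$, all margins at least $g$, and $N\ge X$. Let $Q$ be its measure under $m^{\otimes j}(dn)\,dk$. All estimates below are for large $X$.

**Step 1: the size of $Q$.** Subtracting $X$ from every $n_i$ and $k_i$ preserves margins and lowers $N$ by $X$. So Lemma 5 gives $Q\le m(\mathbb R)^jX^{2j}$. With $\psi(y)=m([X+y,X^2])$, it also gives
$$Q\ge\int\psi(y_1)\psi(y_1+y_2)\cdots\psi(y_{j-2}+y_{j-1})\psi(y_{j-1})\,dy. \tag{13}$$
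The integral is over those $y\ge0$ for which $0,y_1,\dots,y_{j-1}$ are pairwise at distance at least $g$.

The kernel $\psi(y+y')$ on $L^2(X/2,\infty)$ is nonnegative, symmetric and Hilbert–Schmidt. By Lemma 4(b) and a translation, its norm $\zeta_X$ is at least $\zeta$. It has a nonnegative eigenfunction $f$ for $\zeta_X$. Extend $f$ to $[0,\infty)$ by
$$\zeta_Xf(y)=\int_{X/2}^\infty\psi(y+y')f(y')\,dy'.$$
Then $f$ is nonincreasing, vanishes beyond $X^2$, and satisfies $\zeta_Xf(y)\le X^2f(0)\psi(y)$.

The function $y'\mapsto\psi(y+y')f(y')$ is nonincreasing. Hence, for any set $U$ of measure at most $X/2$,
$$\int_{[0,\infty)\setminus U}\psi(y+y')f(y')\,dy'\ge\zeta_Xf(y).$$
In (13), bound the last factor below by $\zeta_Xf(y_{j-1})/(X^2f(0))$. Then integrate $y_{j-1},\dots,y_1$ in turn. Each variable has to avoid a set of measure at most $2jg\le X/2$. We obtain $Q\ge\zeta^j/X^2\ge X$. In particular $h\to\infty$, while the upper bound on $Q$ gives $h=O(\log^2X)$.

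For a cluster in $\mathcal Q$, every nonempty proper set of sites $I$ satisfies
$$N(I)\ge N+g. \tag{14}$$
This follows by induction on the number of sites, using only the margin condition. If $I$ lies on one side of the first cut, use (7). Otherwise $N(I)=N(I_1)+N(I_2)-k$, where $k$ is the cut link, and at least one $I_l$ is a proper subset of its side. It follows that all $n_i$ and $k_i$ are at least $N+g$.

**Step 2: the chains.** For a chain with $j$ atoms, put $n_i=n(z_i)$ and $k_0=-\log t_1$. For $1\le i<j$, put
$$G_i=\frac{x_{i+1}-x_i}{\sqrt{t_{i+1}-t_i}},\qquad k_i=-\log(t_{i+1}-t_i)-\frac{|G_i|^2}{d} .$$
These links include the Gaussian factors, so that
$$w=e^{(k_0-N)d/2}\,e^{-|x_1|^2/2t_1}.$$
Let $\mathcal C^0$ be the set of chains satisfying
$$(n,k)\in\mathcal Q,\qquad\sum_i|G_i|^2\le dj,\qquad h\le k_0-N\le h+1.$$
Let $\mathcal C$ be the subset where also $|x_1|^2\le ht_1/2$. The bounds on $w$ follow because $d\ge3$. On $\mathcal C^0$ we have
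$$t_1\le e^{-X},\qquad t_j-t_1\le je^{-N-g}\le e^{-g/2}t_1, \tag{15}$$
and $X\le n_i\le X^2$. So the times and sizes are as required.

Let $\mathcal N$ count the chains of $\mathcal C^0$ in the spine. Multiplying the standard Gaussian density by $p^{d/2}e^{-|G|^2/d}$ gives the centred Gaussian law $\mathsf g$ with covariance $p^{-1}\mathrm{Id}$. By (4), after integrating out $x_1$, the measure $w\,d\nu$ becomes
$$p^{d/2}e^{-(k_0-N)}\,dk_0\ m^{\otimes j}(dn)\,dk\ \mathsf g^{\otimes(j-1)}(dG).$$
By Markov's inequality, the constraint on $G$ has probability at least $1-1/p$. Hence $E\mathcal N\asymp Qe^{-h}\to\infty$. The condition on $x_1$ removes a fraction $o(1)$ of this expectation. This proves property 1.

**Step 3: overlapping pairs.** For any chain $U$, put
$$\Psi(U)=\sum_i\big(-\log(t_i-t_{i-1})-n_i\big),$$
so that $w(U)^\theta\le e^{\Psi(U)}$. Insert an atom at time $t'$ between neighbouring times $t_-<t_+$, where $t_-=0$ and $t_+=\infty$ are allowed. This changes $\Psi$ by
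$$\log\Big(\frac1{t'-t_-}+\frac1{t_+-t'}\Big)-n .$$
The change increases with $U$, so $\Psi$ is supermodular:
$$\Psi(U\cup U')\ge\Psi(U)+\Psi(U')-\Psi(U\cap U'). \tag{16}$$

For $\gamma\in\mathcal C^0$ we have $\Psi(\gamma)\ge0$. By (14), each nonempty proper subchain $U$ satisfies
$$\Psi(U)\le k_0-N-g+j\le-g/2. \tag{17}$$

We claim that $\Psi(\gamma\cup\gamma')\ge g/2$ whenever $\gamma\ne\gamma'$ belong to $\mathcal C^0$ and their time spans intersect. If they share an atom, this follows from (16) and (17). Otherwise we may assume $t_1<t_1'<t_j$. Let $P$ be the first atom of $\gamma'$, and apply (16) to $\gamma\cup\{P\}$ and $\gamma'$. With (15), this gives
$$\Psi(\gamma\cup\gamma')\ge\Psi(\gamma)+\Psi(\gamma')+\log\frac{t_1'}{t_j-t_1}\ge g/2 .$$

A union of $q\le2j$ atoms arises from at most $3^q$ ordered pairs. When $\Psi\ge g/2$, we have $e^{-\Psi}\le e^{-g/4}e^{-\Psi/X^2}$. By (4), the expected number of such pairs in the spine is at most
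$$\sum_{q\le2j}3^q\int_{\{\Psi\ge g/2,\ t_q<1,\ \text{all } n_i\le X^2,\ z_i<1\}}\prod_{i=1}^q z_i\lambda(dz_i)\,dt_i\ \le\ e^{-g/4}\sum_{q\le2j}\big(3p^{d/2}eX^2m(\mathbb R)\big)^q. \tag{18}$$
The right side is $\exp(-g/4+O(\log^2X))$, which tends to 0.

**Step 4: second moments.** Brownian increments over disjoint time spans are independent. So pairs with disjoint spans contribute at most $(E\mathcal N)^2$ to $E\mathcal N^2$. Hence $\operatorname{Var}\mathcal N\le E\mathcal N+o(1)$, and $\mathcal N/E\mathcal N\to1$ in probability. The expected number of spine chains in $\mathcal C^0\setminus\mathcal C$ is $o(E\mathcal N)$. This proves property 2.

If $\tau=1/(d+2)$, property 1 gives
$$\nu(\mathcal C)\ge cQe^{-h(1+d/2)}=cQ^{1/2}\to\infty.$$
For distinct $\gamma,\gamma'\in\mathcal C$ sharing an atom, (17) gives $w(\gamma)w(\gamma')/w(\gamma\cap\gamma')\ge1$. By Chapman–Kolmogorov, the integral of this ratio over all positions is $\prod_{\gamma\cup\gamma'}z$. So (18) also bounds the expected number of these pairs in $\omega$. The number of chains of $\mathcal C$ in $\omega$ therefore has mean $\nu(\mathcal C)$ and variance at most $\nu(\mathcal C)+o(1)$. This proves property 3. ∎

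## 6. Proof of Theorem 1

Group the chains according to their atoms of size at least $r$. For $a<r\le1$ this gives
$$Z^a(t,x)=\rho(t,x)e^{-\chi_rt}\sum_{\gamma\subset\omega_{[r,\infty)}}w_{t,x}(\gamma)\prod_{i=0}^{|\gamma|}Y_{\gamma,i}. \tag{19}$$
Given $\omega_{[r,\infty)}$, the factors in each product are independent. They are translates of $Y^{a,r}$ for the successive time intervals and endpoints of $\gamma$.

**(a)** In (6), we have $W\ge w^*_{t,x}(\gamma)$ for each $\gamma\subset\hat\omega$. Take $s$ from Proposition 6. By (5), (6) and Jensen's inequality,
$$E(Y^{a,r})^s\le EW^{s-1}=E\sum_{\gamma\subset\hat\omega}w_{t,x}(\gamma)W^{s-2}\le \mathcal I_r(t,x).$$
So $Y^{0,r}=\lim_{a\downarrow0}Y^{a,r}$ has mean 1. Hölder's inequality gives $P(Y^{0,r}>0)\ge \mathcal I_r^{-1/(s-1)}$, which tends to 1 as $r\downarrow0$. The empty chain in (19) shows that $Z\ge\rho\, e^{-\chi_rt}Y^{0,r}$ for every $r$. Hence $Z>0$ a.s.

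Now fix $r$ so that $\mathcal I_r\le2$ for all times up to $t$ and all endpoints. By Minkowski's inequality, the $L^s$ norm of (19) conditional on $\omega_{[r,\infty)}$ is at most
$$\rho(t,x)\sum_{\gamma\subset\omega_{[r,\infty)}}2^{|\gamma|+1}w_{t,x}(\gamma).$$
This is finite by (BL) and does not depend on $a$. So the martingale $Z^a$ is conditionally uniformly integrable. This proves the conditional expectation identity for small $a$, and the tower property gives it for the remaining $a$.

**(b)** Apply Proposition 7 with $\tau=\frac12$. Let $A$ be the event that the configuration contains a chain of $\mathcal C$. By property 1,
$$P(A)\le\nu(\mathcal C)\le Ce^{-5h/4}Qe^{-h}=Ce^{-h/4}.$$
For $a\le a_X$, (5) gives
$$E[Y^{a,1}(t,*)\wedge1]\le P(A)+P(\hat\omega\notin A).$$
Both terms tend to 0 as $X\to\infty$. So $Y^{a,1}(t,*)\to0$ in probability as $a\downarrow0$, for every $t>0$.

The shear $(t',x')\mapsto(t',x'+t'x/t)$ shows that the law of $Y^{a,1}(t,x)$ does not depend on $x\in\mathbb R^d$. Also $Y^{a,1}(t,*)=\int\rho(t,x)Y^{a,1}(t,x)\,dx$. By concavity,
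$$E[Y^{a,1}(t,x)\wedge1]\le E[Y^{a,1}(t,*)\wedge1]\to0 .$$

Take $r=1$ in (19) and condition on $\omega_{[1,\infty)}$. Each term of the sum tends to 0 in probability. Its mean is $w_{t,x}(\gamma)$, which does not depend on $a$ and is summable by (BL). Hence $Z^a\to0$ in probability, and $Z=0$ a.s. ∎

## 7. Proof of Theorem 3

**(a)** Rescale so that $\operatorname{Lip}(\sigma)<1<\beta_c$.

*Finiteness of $V$.* By time reversal, $V(t,x)$ has the law of $\sum_{\gamma\subset\omega}w(\gamma)^2$. For any set of atoms,
$$\Big(\sum_\gamma w_{t,x}^2\Big)^{s/2}\le\sum_\gamma w_{t,x}^2(w^*_{t,x})^{s-2}.$$
For finite sets this holds because $s<2$ and each $(w^*_{t,x})^2$ is at most the full sum. The general case follows by monotone convergence. For the atoms $\omega_{(0,r)}$, the right side has mean $\mathcal I_r$, which is at most 2 for small $r$.

Decompose the chains as in (19) and use subadditivity of the square root. This gives
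$$E\Big[\Big(\sum_{\gamma\subset\omega}w(\gamma)^2\Big)^{1/2}\,\Big|\,\omega_{[r,\infty)}\Big]\le\sum_{\gamma\subset\omega_{[r,\infty)}}2^{|\gamma|+1}w(\gamma)<\infty.$$
Thus $V(t,x)<\infty$ a.s.

By the compensation formula, a predictable property that holds a.s. at each fixed $(t,x)$ also holds a.s. at all atoms. Averaging over the signs preserves predictability. We use both facts below.

*Convergence.* We follow [8, Proposition 2.1]. Let $\mathcal K_l$ be $\mathcal K$ restricted to atoms in $D_l$. Given $\omega$, the summands in (3) are martingale differences, so they are orthogonal. Since $\sigma(u)^2\le C+u^2$, the field $U_l=C+E_\omega u_l^2$ satisfies $U_l\le C'+\mathcal K_lU_l$. Hence $U_l\le C'V$.

For $l'\ge l$, orthogonality also gives
$$E_\omega(u_{l'}-u_l)^2\le\mathcal K_lE_\omega(u_{l'}-u_l)^2+C'(\mathcal K-\mathcal K_l)V.$$
Iterating over the finitely many atoms in $D_l$, we get
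$$E_\omega(u_{l'}-u_l)^2\le C'R_l,\qquad R_l=\sum_{j\ge0}\mathcal K_l^j(\mathcal K-\mathcal K_l)V.$$
Here $R_l$ is the part of $V$ coming from chains not contained in $D_l$. It decreases to 0 wherever $V<\infty$.

So $u_l(t,x)$ converges in conditional $L^2$, and hence in probability. A predictable version $u$ of the limit is obtained by taking the limit along a fast deterministic subsequence, chosen measurably in $(t,x)$. It satisfies $E_\omega(u-u_l)^2\le C'R_l$ and $C+E_\omega u^2\le C'V$.

*The equation.* We have $E_\omega\mathcal K(\sigma(u)^2)\le C'\mathcal KV\le C'V<\infty$. Replacing $u_l$ by $u$ on the right of (3) makes an error whose conditional second moment is at most $C'\mathcal K_lR_l\le C'R_l$. This tends to 0, so $u$ is a mild solution.

*Uniqueness.* Let $\tilde u$ be another solution in the stated class, and put $H=E_\omega(u-\tilde u)^2$. Orthogonality and Fatou's lemma give $H\le\mathcal KH$. Since $H\le C''V$, we get $H\le C''\mathcal K^jV$ for every $j$. The right side is a multiple of a tail of the convergent series defining $V$. Hence $H=0$.

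**(b)** Rescale so that $\beta=1>\beta_c$. Given $\omega$, the variable $u_l(t,x)$ is a multilinear polynomial in the signs. After time reversal, its coefficients are the weights $w(\gamma)$ of the chains in $D_l$. Each coefficient is at most $E_\omega|u_l(t,x)|$.

By properties 1 and 3 of Proposition 7, $\sup_{\gamma\subset\omega}w(\gamma)=\infty$ a.s. Every chain lies in $D_l$ for all large $l$. So $E_\omega|u_l(t,x)|\to\infty$ a.s. ∎
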